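\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}

\title{The failure of global Torelli for Jacobian elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the global Torelli theorem is false for Jacobian elliptic
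surfaces with non-constant $j$-invariant, in every geometric genus
$h\ge2$. There are non-isomorphic such surfaces over a single base curve
whose integral cohomology rings are isomorphic, compatibly with their
Hodge structures and with the classes of the section and a fibre. They
can be chosen to have only nodal singular fibres. For $h=2$ there are
also simply connected examples: we give a two-parameter family of triples
with the same period point.

For every $h\ge2$ we also construct non-isomorphic simply connected
semi-stable elliptic surfaces whose lattices $H^2(X,\Z)$ are Hodge
isometric as unpolarized lattices.
\end{abstract}

\noindent 2020 MSC: 14C34, 14J27, 32G20

\section{Introduction}

Torelli's theorem says that a curve is determined by its period matrix,
and the same is true of a K3 surface. The next class of surfaces for
which one can ask this question is that of Jacobian elliptic surfaces,
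that is, elliptic surfaces with a section, of geometric genus $h\ge2$.

When the $j$-invariant is not constant the known results are positive.
Chakiris \cite{C1}, \cite{C2} proved that the period map is generically
injective in the simply connected case. Shepherd-Barron \cite{SB1}
recovered this theorem while showing that, near certain boundary points,
the period locus has the same combinatorial structure as the
hyperelliptic locus in Siegel space. He then extended generic Torelli to
many irregular surfaces \cite{SB2} and to rational Hodge structures
\cite{SB3}. Moreover the infinitesimal Torelli theorem holds for
\emph{every} surface with non-constant $j$-invariant and
$\chi(\sO_X)\ge2$, by work of Ki\u{\i}, M.-H.~Saito and Kloosterman; see
\cite{K2}.

The main result of this paper is that the period map is nevertheless not
injective on these surfaces. In summary:
\begin{enumerate}
\item for every $h\ge2$ there are non-isomorphic Jacobian elliptic
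surfaces of geometric genus $h$, with non-constant $j$-invariant, that
cannot be distinguished by their polarized integral Hodge structures in
all degrees together with the cup product;
\item for $h=2$ this happens for simply connected surfaces;
\item if the polarization is forgotten, then it happens for simply
connected semi-stable surfaces of every geometric genus $h\ge2$.
\end{enumerate}
So the analogy with hyperelliptic Jacobians does not extend to the whole
of the period locus. Our examples behave instead like Prym varieties.
Those in (1) and (2) correspond to Mumford's decomposition of a Prym
variety over a hyperelliptic curve \cite{M}, and there are others that
correspond to Donagi's tetragonal construction \cite{D}.

In outline, the proofs go as follows. The essential part of $H^2(X,\Z)$
is the first cohomology of a constructible sheaf on $\PP^1$. We find
different surfaces for which these cohomology groups are visibly
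isomorphic over $\Q$. The obstruction to an isomorphism over $\Z$ lies in
a cohomology group with coefficients modulo $2$, and we choose the
surfaces so that it vanishes.

\begin{notation}
We work over $\C$, and $\omega=e^{2\pi\sqrt{-1}/3}$. A Jacobian elliptic
surface $f:X\to C$ is smooth, projective and relatively minimal, and from
Section \ref{lattices} on its $j$-invariant is non-constant. An equation
for $X$ means one for its generic fibre. We write $\chi=\chi(\sO_X)$,
$q=g(C)$ and $h=p_g(X)=\chi+q-1$. The classes of the zero section and of
a fibre are $\sigma$ and $\phi$. If $N$ is an even lattice then
$A_N=N^\vee/N$ is its discriminant group, with its $\Q/2\Z$-valued
quadratic form.
\end{notation}

\section{Some further details}

The period map of \cite{SB1} and \cite{SB2} sends $X$ to the isomorphism
class of the polarized integral Hodge structure on
$H(X)=\langle\sigma,\phi\rangle^\perp\subset H^2(X,\Z)$. So $X$ and $X'$
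have \emph{the same period point} if there is a Hodge isometry
$H^2(X,\Z)\to H^2(X',\Z)$ that takes $\sigma$ to $\sigma'$ and $\phi$ to
$\phi'$.

Three kinds of counterexample to Torelli for elliptic surfaces were known
to us. Chakiris \cite{C0} found some with multiple fibres; these have no
section. Kloosterman \cite{K1} found families with constant $j$-invariant
on which the period map is constant; the simply connected ones have
$h=2,3$ or $4$. Finally there are the surfaces with $h=q=1$. For these
Ikeda \cite{I} found positive-dimensional fibres of the period map, and
non-isomorphic surfaces with the same $H^1$ and $H^2$, while Engel, Greer
and Ward \cite{EGW} showed that even generic Torelli fails. We know of no
earlier example with a section, non-constant $j$-invariant and $h\ge2$.

Here are precise statements. For $a\ne b$ in $\C$, let $X_{a,b}$ be the
elliptic surface over the $s$-line given by
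\[
sy^2=x^3+(tx+1)^2,\qquad t=\frac{a(s+1)^2-b(s-1)^2}{4s},
\]
and put $J(t)=256\,t^3(t^3-6)^3/(4t^3-27)$.

\begin{theorem}\label{A}
Suppose that $J(a)$ and $J(b)$ are distinct and that neither is $0$,
$1728$ or $\infty$; for example, $(a,b)=(1,2)$. Then $X_{a,b}$,
$X_{a,\omega b}$ and $X_{a,\omega^2b}$ are simply connected Jacobian
elliptic surfaces with $h=2$ and non-constant $j$-invariant. They have
the same period point and no two of them are isomorphic.
\end{theorem}

It follows that the period locus has at least three branches through
these points (Corollary \ref{branches}). The next theorem covers every
geometric genus.

\begin{theorem}\label{B}
Let $q\ge1$ and $1\le\chi\le4$. There are a curve $C$ of genus $q$ and
non-isomorphic Jacobian elliptic surfaces $X$ and $X'$ over $C$, with
non-constant $j$-invariants and the given value of $\chi$, for which
there is an isomorphism of graded rings
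\[
H^*(X,\Z)\to H^*(X',\Z)
\]
that preserves the Hodge structures, $\sigma$ and $\phi$. If $\chi=1$, so
that $h=q$, then all the singular fibres of $X$ and $X'$ are of type
$I_1$.
\end{theorem}

Theorems \ref{A} and \ref{B} are proved in Section \ref{main}. The
surfaces in them are birational to bidouble covers of ruled surfaces. The
splitting of the rational cohomology of a bidouble cover is standard, and
Pearlstein and Zhang \cite{PZ} used it to \emph{prove} a generic Torelli
theorem for certain Horikawa surfaces. What matters here is the integral
refinement in Proposition \ref{fibre product}.

Section \ref{triality} gives larger families, where the base curve need
not be hyperelliptic. It carries the tetragonal construction over to
surfaces, using the description of Prym varieties by Weyl groups and
lattices that is due to Kanev \cite{Ka} and Donagi.

\begin{theorem}\label{C}
For every $q\ge1$ there is a family, with $2q+6$ moduli, of triples of
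pairwise non-isomorphic Jacobian elliptic surfaces that have irregularity
$q$, geometric genus $q+3$, non-constant $j$-invariant and the same
period point.
\end{theorem}

A K3 surface is determined by the lattice $H^2(X,\Z)$ with its Hodge
structure, without any polarization. Section \ref{isogenies} shows that
this form of the Torelli theorem fails for simply connected elliptic
surfaces in every higher genus.

\begin{theorem}\label{D}
For every $h\ge2$ there is a two-parameter family of pairs of
non-isomorphic simply connected semi-stable Jacobian elliptic surfaces
$X,X'$ of geometric genus $h$ such that $H^2(X,\Z)$ and $H^2(X',\Z)$ are
Hodge isometric.
\end{theorem}

We do not claim that these last isometries preserve $\phi$. Two cases of
the injectivity problem for simply connected surfaces with non-constant
$j$-invariant therefore remain open: $h\ge3$, and $h=2$ with only
irreducible fibres. More generally, our methods give no non-isomorphic
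surfaces with the same period point when $\chi\ge5$.

\section{The lattices attached to a Jacobian elliptic surface}
\label{lattices}

We first recall some standard facts, for which see \cite{CZ} and
\cite{SS}.

The map $\pi_1(X)\to\pi_1(C)$ is an isomorphism, so $H^*(X,\Z)$ is
torsion-free. The lattice $H(X)$ is even and unimodular, and
$H^2(X,\Z)=\langle\sigma,\phi\rangle\oplus H(X)$. Let $R(X)\subset H(X)$
be the root lattice spanned by the components of fibres that miss the
zero section. The torsion subgroup of $H(X)/R(X)$ is the group of torsion
sections. Define $L(X)$ to be the orthogonal complement of $R(X)$ in
$H(X)$.

Put $\sV_X=R^1f_*\Z$. This sheaf is the direct image of its restriction
to any non-empty Zariski open set $U\subset C$ over which $f$ is smooth.
Its stalk has rank $2$, $1$ or $0$ according as the fibre is smooth,
multiplicative or additive. The kernel of
$H^2(X,\Z)\to H^0(C,R^2f_*\Z)$ is $\Z\phi\oplus L(X)$, so the Leray
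spectral sequence gives
\begin{equation}\label{leray}
L(X)=H^1(C,\sV_X).
\end{equation}

Over $\Q$, the form and the Hodge structure on $L(X)$ can be read off
from the polarized variation of Hodge structure $\sV_X\otimes\Q$ on $U$
\cite{Z}. Namely, $L(X)\otimes\Q$ is the image of $H^1_c(U,\sV_X\otimes\Q)$
in $H^1(U,\sV_X\otimes\Q)$, the form is given by the cup product, and
$H^{2,0}$ consists of the square-integrable holomorphic $1$-forms with
values in the Hodge bundle. This description is unchanged if we shrink
$U$ or push forward along a finite unramified cover $U\to U'$. We shall
use this without further comment.

\begin{lemma}\label{extend}
Suppose that $X$ and $X'$ have the same configuration of singular fibres,
and that either
\begin{enumerate}
\item every reducible fibre is of type $II^*$, or
\item there are exactly two reducible fibres, both of type $I_9^*$, and
neither surface has a section of order $2$.
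\end{enumerate}
If $L(X)$ and $L(X')$ are Hodge isometric then $X$ and $X'$ have the same
period point.
\end{lemma}

\begin{proof}
Write $R,L,H$ and $R',L',H'$ for the lattices concerned. The surfaces
have the same $\chi$, and $R$ and $R'$ are of type $(1,1)$. So it is
enough to extend a given isometry $L\to L'$ to an isometry $H\to H'$.

In case (1) $R$ and $R'$ are isomorphic sums of copies of $E_8$. So
$H=R\oplus L$ and $H'=R'\oplus L'$, and the extension exists.

In case (2) $R\cong R'\cong D_{13}\oplus D_{13}$. The torsion subgroup of
$H/R$ lies in $A_R$, which is a $2$-group, so by hypothesis it is
trivial. Thus $R$ and $L$ are primitive, mutually orthogonal sublattices
of a unimodular lattice, and $H/(R\oplus L)$ is the graph of an
anti-isometry $A_L\to A_R$. The same holds for $X'$. The isometry
$L\to L'$ therefore induces an isometry $A_R\to A_{R'}$, and it extends
provided that this comes from an isometry $R\to R'$.

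So it suffices to show that $O(R)\to O(A_R)$ is surjective. Now
$A_R=(\Z/4)^2$, with form $-13(m^2+n^2)/4$ modulo $2$. An element $(m,n)$
has the same norm as $(1,0)$ exactly when $m^2+n^2\equiv1\pmod 8$, that
is, when it is $(\pm1,0)$ or $(0,\pm1)$. Hence $O(A_R)$ is the group of
signed permutations. These are induced by changing the signs of the two
copies of $D_{13}$ and by exchanging them.
\end{proof}

\begin{lemma}\label{ring}
If $X$ and $X'$ have the same period point and isomorphic base curves,
then there is an isomorphism of graded rings $H^*(X,\Z)\to H^*(X',\Z)$
that preserves the Hodge structures, $\sigma$ and $\phi$.
\end{lemma}

\begin{proof}
Use the given isometry on $H^2$, the isomorphism of base curves on
$H^1(X,\Z)=H^1(C,\Z)$ and Poincar\'e duality on $H^3$. For
$\alpha,\beta\in H^1$ we have $\alpha\beta=(\alpha\cdot\beta)_C\,\phi$.
So these products are preserved, and so are the triple products
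$\alpha\beta\xi$ with $\xi\in H^2$. By Poincar\'e duality the latter
determine the product $H^1\times H^2\to H^3$.
\end{proof}

\section{Telling surfaces apart}

Fix an elliptic curve $E$ over $\C(t)$ whose invariant
$j:\PP^1\to\PP^1$ is not constant. Let $S\subset\PP^1$ consist of
$\infty$ and the points where $E$ has bad reduction.

\begin{definition}
A finite set $\Sigma\subset\PP^1-S$ is \emph{$j$-general} if $j$ is
injective on $\Sigma$ and $j(\Sigma)$ contains no critical value of $j$.
\end{definition}

The group $\Aut(j)=\{g\in\Aut(\PP^1):j\circ g=j\}$ is finite, and $j$ is
ramified at each fixed point of a non-trivial element of it. So only the
identity in $\Aut(j)$ fixes a point of a $j$-general set.

\begin{lemma}\label{apart}
Let $\pi:C\to\PP^1$ and $\pi':C'\to\PP^1$ be finite covers whose branch
loci $\Sigma$ and $\Sigma'$ are both $j$-general and have a point in
common. Let $X\to C$ and $X'\to C'$ be elliptic surfaces of Kodaira
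dimension $1$ with invariants $j\circ\pi$ and $j\circ\pi'$. If $X$ and
$X'$ are isomorphic as surfaces, then $\pi$ and $\pi'$ are isomorphic as
covers of $\PP^1$. In particular, $\Sigma=\Sigma'$.
\end{lemma}

\begin{proof}
The fibrations are defined by pluricanonical systems, so there is an
isomorphism $\alpha:C\to C'$ with $j\pi'\alpha=j\pi$. Let $Z$ be the
normalization of the image of $(\pi,\pi'\alpha)$ in the curve
$\{j(t)=j(t')\}\subset\PP^1\times\PP^1$.

The first projection $Z\to\PP^1$ is unramified over $\Sigma$, since
$j(\Sigma)$ contains no critical value of $j$. It is unramified
elsewhere, since $\pi$ factors through it. So it is an isomorphism, and
$\pi'\alpha=g\pi$ for some $g:\PP^1\to\PP^1$. Then $jg=j$, so that $g$
has degree $1$, $g\in\Aut(j)$ and $g(\Sigma)=\Sigma'$.

If $a\in\Sigma\cap\Sigma'$ then $a$ and $g(a)$ are points of $\Sigma'$
with the same image under $j$. So $g(a)=a$, and $g$ is the identity.
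\end{proof}

\section{Quadratic twists and double covers}

Keep the notation of the previous section. Write $E$ as $y^2=c(x,t)$,
where $c$ is a monic cubic in $x$, and assume that $c$ is irreducible
over $\C(t)$.

Fix $\epsilon\in\Z/2$. Call $u\in\C[t]$ \emph{admissible} if it is
non-constant and square-free, it has no zero in $S$ and
$\deg u\equiv\epsilon\pmod2$. Let $Y_u\to\PP^1$ be the surface
$uy^2=c(x,t)$ and put $\sV_u=\sV_{Y_u}$. At each zero of $u$ the fibre is
of type $I_0^*$ and the stalk of $\sV_u$ vanishes. The ratio of two
admissible polynomials is a square near each point of $S$, so that near
$S$ the surface $Y_u$ does not depend on $u$.

Let $\sT$ be the local system of $2$-torsion points of $E$ on $\PP^1-S$,
and let $i:\PP^1-S\to\PP^1$ be the inclusion. Twisting does not change
the $2$-torsion, so reduction modulo $2$ defines a homomorphism
$r_u:\sV_u\to i_*\sT$.

\begin{definition}
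The \emph{glueing sheaf} $\sG$ is the subsheaf of $i_*\sT$ that equals
$\sT$ on $\PP^1-S$ and equals the image of $r_u$ near $S$.
\end{definition}

It depends only on $E$ and $\epsilon$. For $s\in S$ the stalk
$(\sV_u)_s$ is the group of invariants of the local monodromy, so it is
primitive in the nearby stalks and $\sG_s=(\sV_u)_s\otimes\Z/2$. Since
$c$ is irreducible, $H^0(\PP^1,\sG)=0$. We also write $r_u$ for the
induced map $L(Y_u)\to H^1(\PP^1,\sG)$.

Now take coprime admissible polynomials $u$ and $v$. Let
$\pi:C\to\PP^1$ be the double cover $w^2=uv$; it is unramified over $S$
and has genus $(\deg u+\deg v)/2-1$. Over $\C(C)$ the twists of $E$ by
$u$ and by $v$ are isomorphic. Let $X(u,v)\to C$ be the surface that they
define. Its singular fibres are two copies of each singular fibre of
$Y_u$ that lies over $S$.

\begin{proposition}\label{fibre product}
There is an isomorphism of integral Hodge structures
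\[
L(X(u,v))\cong
\{(\xi,\eta)\in L(Y_u)\oplus L(Y_v): r_u(\xi)=r_v(\eta)\}
\]
under which the intersection form becomes $(\xi^2+\eta^2)/2$.
\end{proposition}

\begin{proof}
Put $X=X(u,v)$. Over a dense open set $\sV_X$ is isomorphic to
$\pi^*\sV_u$ and to $\pi^*\sV_v$, and the two resulting actions of the
covering involution on $\sV_X$ differ by a sign. So there are trace maps
from $\pi_*\sV_X$ to $\sV_u$ and to $\sV_v$. They extend over $\PP^1$,
since all three sheaves are the direct images of their restrictions. We
claim that
\begin{equation}\label{ses}
0\longrightarrow\pi_*\sV_X\longrightarrow\sV_u\oplus\sV_v
\xrightarrow{\,r_u+r_v\,}\sG\longrightarrow0
\end{equation}
is exact, and we check this on stalks.

At a point over which $\pi$ is unramified, including any point of $S$, a
choice of sheet identifies the stalks of $\sV_u$ and $\sV_v$ with one
lattice $V$. The sequence is then
\[
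0\to V\oplus V\to V\oplus V\to V/2V\to0,
\]
where the first map is $(m,n)\mapsto(m+n,m-n)$ and the second is the sum
modulo $2$. This is exact.

At a zero of $u$, the sheaf $\sV_v$ is locally constant, with stalk $V$
say. The stalk of $\pi_*\sV_X$ is also $V$, that of $\sV_u$ is zero, and
the sequence is $0\to V\xrightarrow{2}V\to V/2V\to0$. The zeros of $v$
are treated in the same way. This proves the claim.

Since $H^0(\PP^1,\sG)=0$, the cohomology sequence of (\ref{ses}),
together with (\ref{leray}), gives the isomorphism of groups. Over $\Q$
the first map in (\ref{ses}) is an isomorphism of variations of Hodge
structure. It doubles the polarization, because
\[
\langle m+n,m'+n'\rangle+\langle m-n,m'-n'\rangle
=2\langle m,m'\rangle+2\langle n,n'\rangle .
\]
The statements about the Hodge structure and the form follow.
\end{proof}

So the Hodge structure depends on the relative position of the zeros of
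$u$ and those of $v$ only through the finite group $H^1(\PP^1,\sG)$. We
exploit this by moving one set of zeros and not the other.

\begin{definition}
A \emph{symmetry} of $(E,\epsilon)$ is a non-trivial automorphism
$\gamma$ of $\PP^1$ that preserves $S$, together with an isomorphism
$\gamma^*E\cong E$, with the following property: for each admissible $v$,
the function $v\circ\gamma$ is a square times an admissible polynomial
$v^\gamma$.
\end{definition}

The zeros of $v^\gamma$ are the inverse images under $\gamma$ of the
zeros of $v$. A symmetry gives an isomorphism $Y_{v^\gamma}\to Y_v$ that
covers $\gamma$. It also acts on $\sT$. This action preserves $\sG$,
because near $S$ that sheaf is the image of both $r_v$ and
$r_{v^\gamma}$.

\begin{corollary}\label{move}
If a symmetry $\gamma$ acts trivially on $H^1(\PP^1,\sG)$, and $u$ is
coprime to both $v$ and $v^\gamma$, then $L(X(u,v))$ and
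$L(X(u,v^\gamma))$ are Hodge isometric.
\end{corollary}

\begin{proof}
The map $\gamma^*:L(Y_v)\to L(Y_{v^\gamma})$ is a Hodge isometry, and
$r_{v^\gamma}\circ\gamma^*=\gamma^*\circ r_v=r_v$. So
$(\xi,\eta)\mapsto(\xi,\gamma^*\eta)$ identifies the two lattices
described by Proposition \ref{fibre product}.
\end{proof}

\section{The main results for double covers}\label{main}

Consider the following four curves and symmetries. The last column lists
the singular fibres of $Y_u$ that lie over $S$.
\[
\begin{array}{c|c|c|c|c}
\chi&c(x,t)&\epsilon&\text{image of }(x,y,t)&\text{fibres}\\ \hline
1&x^3+tx+t^3+1&1&(\omega^2x,y,\omega t)&6I_1\\
2&x^3+x+t&0&(-x,\sqrt{-1}\,y,-t)&2I_1+II^*\\
3&x^3+(tx+1)^2&1&(\omega^2x,y,\omega t)&3I_1+I_9^*\\
4&x^3+x+t+t^{-1}&0&(x,y,t^{-1})&4I_1+2II^*
\end{array}
\]
Up to sign, the discriminants of these cubics are
\[
27t^6+58t^3+27,\quad 27t^2+4,\quad 4t^3-27,\quad 27(t+t^{-1})^2+4.
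\]
Their zeros in $\C^*$ are simple and give the fibres of type $I_1$. The
additive fibres lie over $\infty$ and, in the last case, also over $0$.
In the first case $Y_u$ has a smooth fibre over $\infty$. The Euler
numbers of the fibres in row $\chi$ add up to $6\chi$, so that
$\chi(\sO_{X(u,v)})=\chi$.

\begin{lemma}\label{trivial}
In each case $c$ is irreducible and the symmetry acts trivially on
$H^1(\PP^1,\sG)$. In case $2$ this group vanishes.
\end{lemma}

\begin{proof}
Let $T$ be the smooth projective model of the curve $c(x,t)=0$.

In case 1, $T$ is a smooth plane cubic. The symmetry is the projective
transformation $\mathrm{diag}(\omega^2,\omega,1)$, whose three fixed
points do not lie on $T$. So it acts on $T$ as a translation. In cases 2
and 3, $T$ is irreducible and rational; in case 3 it is parametrized by
$x=-z^2$, $tx+1=z^3$. In case 4, $T$ is an irreducible curve of genus $2$
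and the symmetry is its hyperelliptic involution. So in every case $c$ is
irreducible and the action on $H^1(T,\Z/2)$ is trivial.

The projection $\rho:T\to\PP^1$ has degree $3$, and
$\rho_*(\Z/2)=\Z/2\oplus i_*\sT$. Hence $H^0(\PP^1,i_*\sT)=0$ and
$H^1(\PP^1,i_*\sT)=H^1(T,\Z/2)$.

At a smooth fibre, a fibre of type $I_1$ and a fibre of type $II^*$, the
monodromy modulo $2$ has order $1$, $2$ and $3$, respectively. Its
invariants then have dimension $2$, $1$ and $0$, which is also the
dimension of the stalk of $\sG$. So $\sG=i_*\sT$ in cases 1, 2 and 4, and
the lemma is proved for them.

In case 3 the monodromy modulo $2$ at $\infty$ has order $2$, while
$\sG_\infty=0$. So $i_*\sT/\sG$ is a copy of $\Z/2$ supported at
$\infty$. As $T$ is rational, $H^1(\PP^1,\sG)\cong\Z/2$, and this group
has no non-trivial automorphism.
\end{proof}

\begin{proposition}\label{pairs}
Take any of the four cases, and let $\gamma$ be the symmetry. Let $u,v$
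be coprime and admissible, suppose that the set of zeros of $uv$ is
$j$-general, and suppose that $X(u,v)$ has Kodaira dimension $1$. Then
$X(u,v)$ and $X(u,v^\gamma)$ have the same period point and are not
isomorphic.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the sets of zeros of $u$ and $v$. Since
$\gamma\in\Aut(j)$, the sets $P$ and $\gamma^{-1}Q$ are disjoint and
their union is $j$-general. By Lemma \ref{trivial} and Corollary
\ref{move} the two lattices $L$ are Hodge isometric. An irreducible cubic
stays irreducible over a quadratic extension, so neither surface has a
section of order $2$. By Lemma \ref{extend} they have the same period
point.

If they were isomorphic then Lemma \ref{apart} would give
$Q=\gamma^{-1}Q$. As $j$ is injective on $Q$, the map $\gamma$ would fix
every point of $Q$, which is impossible for a $j$-general set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
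Take case 3. Its $j$-invariant is $J$, which has degree $12$, and
\[
J(t)-1728=64\,(2t^6-18t^3+27)^2/(4t^3-27).
\]
The ramification of $J$ over $0$, $1728$ and $\infty$ is $8+6+8=22$, so
there are no other critical values. Thus the hypothesis says that
$\{a,b\}$ is $j$-general.

Put $u=t-a$ and $v=t-b$. In terms of the parameter $s$,
\[
u=\frac{(a-b)(s-1)^2}{4s},\qquad v=\frac{(a-b)(s+1)^2}{4s}.
\]
So $C$ is the $s$-line and $X(u,v)=X_{a,b}$. This surface has $q=0$ and
$\chi=3$, so it is simply connected, $h=2$ and its Kodaira dimension is
$1$. The symmetry permutes $b,\omega b,\omega^2b$ cyclically, and
Proposition \ref{pairs} applies to each of the three pairs of surfaces.
\end{proof}

\begin{corollary}\label{branches}
The period locus of simply connected Jacobian elliptic surfaces with
$h=2$ has at least three branches through the period point of each
surface in Theorem \ref{A}.
\end{corollary}

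\begin{proof}
Mark the three surfaces so that they give one point of the period domain.
By infinitesimal Torelli their deformation spaces embed into the period
locus at this point. Suppose that two of the images had a branch in
common. By generic Torelli \cite{C1}, \cite{C2}, the two surfaces would
have arbitrarily small deformations that are isomorphic. This contradicts
the separatedness of the moduli of their Weierstrass models (see
\cite[Section 3]{SB1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take case $\chi$. Since $q\ge1$ we can choose positive degrees for $u$
and $v$, of parity $\epsilon$, that add up to $2q+2$, and then $X(u,v)$
has Kodaira dimension $1$. By Proposition \ref{pairs} and Lemma
\ref{ring}, it remains to choose disjoint sets of zeros $P$ and $Q$ such
that $P\cup Q$ is $j$-general and is projectively equivalent to
$P\cup\gamma^{-1}Q$.

Choose a co-ordinate $z$ with $\gamma(z)=\zeta z$; take $z=t$ except in
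case 4. Let $e,a_k,b_l$ be parameters and put $\mu(z)=e^2/z$. Let $P$
consist of pairs $\{a_k,e^2/a_k\}$ and $Q$ of pairs
$\{b_l,\zeta e^2/b_l\}$. If $\epsilon=1$, so that $\zeta=\omega$, add the
point $e$ to $P$ and the point $-\omega^2e$ to $Q$. Then $\mu(P)=P$ and
$\gamma\mu(Q)=Q$, so $\mu$ takes $P\cup Q$ to $P\cup\gamma^{-1}Q$.

Each of these points is a non-constant function of the parameters, and
any two of them vary independently, except for $e$ and $-\omega^2e$. For
that pair, $j(-\omega^2e)=j(-e)$ is not identically equal to $j(e)$,
because in cases 1 and 3 the set of poles of $j$ is not preserved by
$t\mapsto-t$. So for general values of the parameters the points are
distinct and form a $j$-general set.
\end{proof}

\section{Triality}\label{triality}

Let $E$ be the curve $y^2=x^3+x+t$ of case 2, and let $\sV$ be the sheaf
attached to the rational elliptic surface that it defines. Then
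$\sV/2\sV=\sG$, so by Lemma \ref{trivial}
\begin{equation}\label{acyclic}
H^0(\PP^1,\sV/2\sV)=H^1(\PP^1,\sV/2\sV)=0.
\end{equation}

Let $D\subset\Z^4$ be the positive definite root lattice of type $D_4$
and $W$ its Weyl group. There are three lattices strictly between $D$ and
$D^\vee$:
\[
M_1=\Z^4,\quad M_2=D+\Z\cdot\tfrac12(1,1,1,1),\quad
M_3=D+\Z\cdot\tfrac12(1,1,1,-1).
\]
Each is preserved by $W$, and the outer automorphism group of $D$ acts on
them as the full symmetric group. In particular, each has an orthonormal
basis $(e_1,\dots,e_4)$ in which the roots are the vectors
$\pm e_k\pm e_l$ with $k\ne l$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Sigma$ be any $j$-general set of $2q+6$ points. Choose a surjection
$\pi_1(\PP^1-\Sigma)\to W$ that takes the loop around each point of
$\Sigma$ to a reflection. This exists because $2q+6\ge8$: assign equal
reflections to consecutive pairs of standard generators, using all four
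simple reflections. Let $\sD$ and $\sM_i$ be the direct images on $\PP^1$
of the local systems defined by $D$ and $M_i$.

The action of $W$ on the four pairs $\{\pm e_k\}$ of unit vectors in
$M_i$ defines a connected cover $\pi_i:C_i\to\PP^1$ of degree $4$. It is
simply branched over $\Sigma$, so $C_i$ has genus $q$. The action on the
eight unit vectors defines a double cover of $C_i$. This is unramified,
since no reflection in $W$ takes a unit vector to its negative. Let
$X_i\to C_i$ be the twist of $\pi_i^*E$ by this double cover. Its
singular fibres are $8I_1+4II^*$, so $\chi=4$ and $h=q+3$. As $\Sigma$ is
disjoint from $S$,
\[
\pi_{i*}\sV_{X_i}=\sV\otimes\sM_i .
\]

Each reflection fixes some unit vector of $M_i$, and this vector
generates $M_i/D=\Z/2$. Therefore $\sM_i/\sD$ is the constant sheaf
$\Z/2$ on the whole of $\PP^1$. The stalks of $\sV$ are torsion-free, so
there is an exact sequence
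\[
0\to\sV\otimes\sD\to\sV\otimes\sM_i\to\sV/2\sV\to0 .
\]
By (\ref{leray}) and (\ref{acyclic}),
$L(X_i)=H^1(\PP^1,\sV\otimes\sD)$ for each $i$. Over $\Q$ the three
sheaves $\sV\otimes\sM_i$ are the same polarized variation of Hodge
structure, so these identifications are Hodge isometries. By Lemma
\ref{extend} the $X_i$ have the same period point.

If two of them were isomorphic then, by Lemma \ref{apart}, two of the
covers $\pi_i$ would be isomorphic, and the corresponding actions of $W$
would have the same kernel. But $\mathrm{diag}(-1,-1,1,1)\in W$ preserves
each pair of opposite unit vectors in $M_1$ and does not do so in $M_2$
or $M_3$. By triality the three kernels are distinct.

Finally, $j(\Sigma)$ is contained in the set of critical values of the
$j$-invariant of $X_i$. So $X_i$ determines $\Sigma$ up to finitely many
choices, and the family has $2q+6$ moduli.
\end{proof}

\section{Isogenies and the unpolarized problem}\label{isogenies}

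Fix $h\ge2$ and put $n=2h+2$. Choose pairwise independent linear forms
$\ell_1,\dots,\ell_4$ on $\PP^1$ and put
\[
F=\ell_1\ell_2^{\,n-1},\qquad G=\ell_3^3\ell_4^{\,n-3}.
\]
What matters is that each of these forms has exactly two zeros, both of
odd order. Up to automorphisms of $\PP^1$ the function $F/G$ has two
moduli, namely a cross-ratio and a scalar. Consider the surfaces
\begin{align*}
X_0&:\ y^2=x(x-F)(x-G),\\
X_F&:\ y^2=x\bigl(x^2+2(F-2G)x+F^2\bigr),\\
X_G&:\ y^2=x\bigl(x^2+2(G-2F)x+G^2\bigr).
\end{align*}
They are semi-stable and simply connected, of geometric genus $h$. Up to
constants their discriminants are $F^2G^2(F-G)^2$, $F^4G(F-G)$ and
$FG^4(F-G)$. The generic fibres of $X_F$ and $X_G$ are the quotients of
that of $X_0$ by the $2$-torsion points $(G,0)$ and $(F,0)$.

\begin{proposition}\label{same L}
$L(X_F)$ and $L(X_G)$ are Hodge isometric.
\end{proposition}

\begin{proof}
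Let $s$ run over the zeros of $FG(F-G)$, and let $m_s$ be the order of
the zero. The fundamental group $\Pi$ of their complement is generated by
loops $g_s$ whose product, in a suitable order, is $1$. Let $V$ be the
first homology of a smooth fibre of $X_0$, identified with its cohomology
by the intersection form $\langle\ ,\ \rangle$. The fibre over $s$ is of
type $I_{2m_s}$, so with a suitable sign convention
\[
(g_s-1)v=2m_s\langle v,e_s\rangle e_s ,
\]
where $e_s\in V$ is a primitive vanishing cycle. In particular $\Pi$ acts
trivially on $V/2V$.

The class of $e_s$ in $V/2V$ corresponds to the point of order $2$ that
does not specialize to the node of the Weierstrass model. This point is
$(G,0)$ at the zeros of $F$, it is $(F,0)$ at the zeros of $G$, and it is
$(0,0)$ at the zeros of $F-G$. Denote the corresponding classes by
$\varepsilon_F$, $\varepsilon_G$ and $\varepsilon_F+\varepsilon_G$.

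Let $V_F$ and $V_G$ be the inverse images in $V$ of the lines spanned by
$\varepsilon_F$ and $\varepsilon_G$. The dual isogenies identify these
with the local systems of $X_F$ and $X_G$, each with the polarization
$\frac12\langle\ ,\ \rangle$. So the two polarized rational variations of
Hodge structure coincide. The groups $L(X_F)$ and $L(X_G)$ are
torsion-free, so they embed in $H^1(\Pi,V\otimes\Q)$, and it is enough to
show that their images are equal.

By (\ref{leray}), $L(X_F)$ consists of the classes of cocycles
$z:\Pi\to V_F$ such that $z(g_s)\in(g_s-1)V_F$ for all $s$. Now
$\langle V_F,e_s\rangle$ is $2\Z$ if $F(s)=0$ and is $\Z$ otherwise. So
these are the cocycles with
\begin{equation}\label{cocycle}
z(g_s)=2m_sk_se_s,\qquad k_s\in\Z,
\end{equation}
for which $k_s$ is even at both zeros of $F$. (Any cocycle that satisfies
(\ref{cocycle}) takes values in $2V=V_F\cap V_G$.) In the same way,
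$L(X_G)$ is given by the cocycles (\ref{cocycle}) for which $k_s$ is even
at both zeros of $G$.

Take a cocycle $z$ of the second kind. Evaluate it on the relation
$\prod g_s=1$. Since $\Pi$ acts trivially on $2V/4V$, we get
\[
\sum_sm_sk_se_s\equiv0\pmod{2V}.
\]
Pair this with $\varepsilon_F+\varepsilon_G$. The zeros of $F-G$
contribute nothing, and the zeros of $G$ contribute even numbers. So
$m_1k_1+m_2k_2$ is even, where $1$ and $2$ denote the zeros of $F$. As
$m_1$ and $m_2$ are odd, $k_1\equiv k_2\pmod2$.

If $k_1$ and $k_2$ are odd, add to $z$ the coboundary of a vector $v$ in
the class $\varepsilon_G$. This changes $k_s$ by $\langle v,e_s\rangle$,
which is odd at both zeros of $F$. So in either case the class of $z$
lies in $L(X_F)$. Thus $L(X_G)\subset L(X_F)$, and the reverse inclusion
follows by exchanging $F$ and $G$.
\end{proof}

We shall use the following theorem of Nikulin
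\cite[Corollary 1.13.3 and Theorem 1.14.2]{N}. Let $K$ and $K'$ be even
indefinite lattices of the same signature, and suppose that $A_K$ can be
generated by $\operatorname{rank}K-2$ elements. Then every isometry
$A_K\to A_{K'}$ is induced by an isometry $K\to K'$.

\begin{proof}[Proof of Theorem \ref{D}]
Identify $L(X_F)$ and $L(X_G)$ with one lattice $L$ by Proposition
\ref{same L}. Let $N_F$ and $N_G$ be its orthogonal complements in
$H(X_F)$ and $H(X_G)$. They are even and negative definite, of the same
rank. The two unimodular lattices give anti-isometries $A_L\to A_{N_F}$
and $A_L\to A_{N_G}$, and hence an isometry $\psi:A_{N_F}\to A_{N_G}$.

The lattice $N_F$ contains $R(X_F)$ with finite index. The latter is a
sum of at most $n+4$ root lattices of type $A$, so $A_{N_F}$ can be
generated by $n+4$ elements. The fibres over the zeros of $F$ show that
$\operatorname{rank}N_F\ge4n-2$.

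The lattice $\langle\sigma,\phi\rangle$ is the same for both surfaces,
but it may be odd. So pass to its even sublattice
$B=\langle2\sigma,\phi\rangle$, and put $K_F=B\oplus N_F$ and
$K_G=B\oplus N_G$. Then $K_F$ has rank at least $4n$ and $A_{K_F}$ can be
generated by $n+6$ elements. By Nikulin's theorem there is an isometry
$K_F\to K_G$ that induces $1\oplus\psi$ on discriminant groups.

Together with the identity of $L$ this gives an isometry
$K_F\oplus L\to K_G\oplus L$. On discriminant groups it carries
\[
H^2(X_F,\Z)/(K_F\oplus L)
=\bigl(\langle\sigma,\phi\rangle/B\bigr)\oplus
\bigl(H(X_F)/(N_F\oplus L)\bigr)
\]
onto the corresponding subgroup for $X_G$, by the definition of $\psi$.
So it extends to an isometry $H^2(X_F,\Z)\to H^2(X_G,\Z)$. This is a
Hodge isometry, since $K_F$ and $K_G$ are of type $(1,1)$.

Finally, both surfaces have Kodaira dimension $1$, so each has only one
elliptic fibration. The surface $X_F$ has a fibre of type $I_{4n-4}$,
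while every singular fibre of $X_G$ is of type $I_m$ with $m\le4n-12$.
So they are not isomorphic.
\end{proof}

\end{document}
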